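\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\def\Z{{\mathbb Z}}
\def\ve{\varepsilon}
\def\bm{\mathbf{m}}

\begin{document}
\title[Soliton resolution for $\Phi(n,k)$]{Soliton resolution and box-ball duality for cellular automata associated with infinite reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the long-time behavior of the cellular automata $\Phi(n,k)$ of Glick, Inoue and Pylyavskyy for all $n$ and $k$. Every finitely supported integer configuration, of any signs, splits in finite time into solitons and a rigidly moving background. The soliton masses are given by an explicit maximum formula. We also prove their conjectures on multi-solitons and on the duality with the $\mathfrak{sl}_n$-box-ball system, previously known for $n=3,4$.
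\end{abstract}
\maketitle

\section{Introduction}

\subsection{Soliton cellular automata}

In the box-ball system (BBS) of Takahashi and Satsuma \cite{TS}, every finite configuration eventually becomes a row of solitons ordered by speed. The same is true with several colors of balls, and the collisions are governed by crystal bases \cite{FOY,HHIKTT}. When negative entries are allowed in the one-color system, a background moving at speed one appears next to the solitons. That initial value problem was studied in \cite{KMT} and solved in \cite{WNSRG,NGW}.

We consider the same question for the automata $\Phi(n,k)$ of Glick, Inoue and Pylyavskyy \cite{GIP}. Here is an evolution under $\Phi(3,1)$:
\begin{align*}
t=0:&~(11)(11)(00)(00)(00)\\
t=1:&~(01)(20)(10)(00)(00)\\
t=2:&~(00)(21)(01)(00)(00)\\
t=3:&~(00)(11)(10)(10)(00)\\
t=4:&~(00)(01)(20)(01)(00)\\
t=5:&~(00)(00)(21)(00)(10)
\end{align*}
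The outcome is a soliton of mass $3$ and a faster wave of mass $1$. Both numbers can be read at $t=0$. Three consecutive entries sum to at most $3$, and two disjoint runs of three entries sum to at most $3+1$.

\subsection{The automata $\Phi(n,k)$}

These automata, indexed by $n\ge3$ and $0\le k\le n-2$, are tropical limits of rational maps built in \cite{GP} from Lusztig's relations. The main theorem of \cite{GIP} exhibits a family of one-solitons with $n-2$ integer parameters. It is conjectured there that these combine into multi-solitons (Conjecture 2.9). It is also conjectured that their carriers take only $n$ values, and obey the $\mathfrak{sl}_n$-BBS once space and time are exchanged (Conjectures 7.3 and 7.4). The cases $n=3,4$ are proved in \cite{GIP} by listing local patterns, and to our knowledge no other case was known. For other initial data, \cite[\S8]{GIP} reports numerical observations of negative solitons, relaxation solitons and pulsars. Statement numbers refer to the July 2018 revision of \cite{GIP}.

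\subsection{Main results}

Our first result is a soliton resolution theorem for all $n$ and $k$, all integer commuting pairs, and all finitely supported integer data (Theorem \ref{thm:res}). The second proves the three conjectures for all $n$ and $k$ (Theorem \ref{thm:dual}). We also compute how a soliton scatters off an arbitrary lighter configuration (Theorem \ref{thm:scat}) and classify the travelling waves (Corollary \ref{cor:waves}). This accounts for the three phenomena of \cite[\S8]{GIP}. Rational data reduce to integer data by scaling. We do not treat irrational data.

The key point is that $\Phi(n,k)$ commutes with a family of box-ball flows, even on configurations with negative entries. One of these flows pulls out the heaviest solitons, and this permits an induction.

Several ingredients have precedents. The flows, the exchange of space and time, and the commutation of flows with Kashiwara operators come from \cite{TM,FOY,HHIKTT}. Box-ball evolutions were factored into simpler operators in \cite{HKT}, and into Pitman transforms in \cite{Ko}. Removing the heaviest soliton first is the strategy of \cite{WNSRG,NGW} for the ultradiscrete KdV equation. Formulas of Greene type for soliton sizes in other systems appear in \cite{LLPS,IMSS}. Our proofs use only the local rule of $\Phi(n,k)$ from \cite{GIP}.

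\medskip
Section 2 describes the model and states the two main theorems. In Section 3 we factor $\Phi(n,k)$ into elementary moves, and in Section 4 we construct the commuting flows. Section 5 computes the evolution of trains. The main theorems are proved in Sections 6 and 7. The last section treats negative solitons, relaxation solitons and pulsars.

\section{Description of the model}

\subsection{The dynamical system $\Phi(n,k)$}

Put $N=n-1\ge2$ and $\kappa=k+1$. A carrier $\mathbf Z_i=(Z_{i,1},\dots,Z_{i,N})$ passes from left to right through the states $\mathbf Y_i=(Y_{i,1},\dots,Y_{i,N})$, $i\in\Z$. The local rule is the tropicalization of \cite[Proposition 3.1]{GIP}:
\begin{equation}\label{eq:GIP}
\begin{split}
Y'_{i,j}&=Y_{i,j}+\min[Z_{i,k+2-j},Y_{i,j-1}]-\min[Z_{i,k+1-j},Y_{i,j}],\\
Z_{i+1,j}&=Z_{i,j}+\min[Z_{i,j+1},Y_{i,k-j}]-\min[Z_{i,j},Y_{i,k+1-j}].
\end{split}
\end{equation}
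Second subscripts are taken modulo $n$, and $Y_{i,n}=Z_{i,n}=\infty$.

After subtracting a constant from all variables, an integer commuting pair of \cite[Lemma 2.4]{GIP} has the following form. The vacuum state is $(0,\dots,0)$. The initial carrier has $Z_{k+1}=0$ and $Z_{k+1-j}=A_j\in\Z_{\ge1}$ for $j\in\{1,\dots,N\}\setminus\{\kappa\}$. We set $A_\kappa=\infty$, extend $A$ to an $N$-periodic sequence, and put
$$a=\min_xA_x\ge1.$$
The \emph{standard pair}, for which the conjectures are stated, has $A_x=1$ for all $x\not\equiv\kappa$. Congruences and \emph{classes} are modulo $N$ unless stated otherwise.

We list all entries on one line. For $1\le j\le N$ put $Y_{Ni+j}=Y_{i,j}$ and $W_{Ni+j}=Z_{i,k+1-j}$. A \emph{configuration} is a finitely supported sequence $Y\in\Z^\Z$. Set $m_x=\min[Y_x,W_x]$. Then \eqref{eq:GIP} says that $Z_{i,k+1}=m_{Ni}$ and
\begin{equation}\label{eq:flat}
Y'_x=Y_x-m_x+m_{x-1},\qquad W_{x+N}=W_x-m_x+m_{x-1},
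\end{equation}
with $W_x=A_x$ for $x\ll0$. Thus $m_x$ units pass from the site $x$ to $x+1$, and
\begin{equation}\label{eq:W}
W_x=A_x+\sum_{i\ge0}(m_{x-n-iN}-m_{x-N-iN}).
\end{equation}
We write $Y'=\Phi Y$. We also need the map $\Phi_A$ given by \eqref{eq:flat} for other $N$-periodic sequences with $A_\kappa=\infty$ and $A_x\in\Z_{\ge0}$ for $x\not\equiv\kappa$. We call such sequences \emph{capacities}.

Let $S$ be the shift, $(SY)_x=Y_{x-1}$. Let $\delta_x$ be a unit at the site $x$, and let $|Y|=\sum_xY_x$.

\subsection{Windows}

A \emph{window} is a run of $n$ consecutive sites. Define
$$
U_x=Y_{x-N}+\dots+Y_x,\qquad V_x=\sum_{i\ge0}(Y_{x-iN}-Y_{x-n-iN}).
$$
Then
\begin{equation}\label{eq:UV}
U_x-U_{x-1}=Y_x-Y_{x-n}=V_x-V_{x-N},\qquad U_x=V_{x-N+1}+\dots+V_x.
\end{equation}
Call $J\subset\Z$ \emph{sparse} if its elements differ pairwise by at least $n$. Put
\begin{equation}\label{eq:lambda}
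F_r=\max\Big\{\sum_{x\in J}U_x;~J\text{ sparse},~\#J=r\Big\},\qquad \lambda_r=F_r-F_{r-1}.
\end{equation}
So $F_r$ is the largest mass covered by $r$ disjoint windows.

The sequence $\lambda(Y)=(\lambda_1,\lambda_2,\dots)$ is a partition. Indeed $F_r$ is nondecreasing and eventually constant. If we merge sparse sets of sizes $r-1$ and $r+1$ into one sorted list, its odd and even terms form two sparse sets of size $r$. Hence $F_{r-1}+F_{r+1}\le2F_r$. If $X$ and $X'$ are supported at distance at least $2n$, it follows that $\lambda(X+X')$ is the union of $\lambda(X)$ and $\lambda(X')$.

\subsection{Solitons}

A \emph{profile of mass} $\ell\ge1$ is a nondecreasing function $h:\Z\to\Z$ with $h(x+N)=h(x)+\ell$. Put
$$
b_x(h)=h(x)-h(x-1),\qquad \bar h=\min[\ell,\max[0,h]],\qquad [h]_x=\bar h(x)-\bar h(x-1).
$$
We call the configuration $[h]$ a \emph{block}. Its first occupied site is $x_0=\min\{x;~h(x)\ge1\}$, and its last is $y=\min\{x;~h(x)\ge\ell\}\le x_0+N$. Its total on the class of $x$ is $b_x(h)$. We have
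\begin{equation}\label{eq:pm}
[h-1]=[h]-\delta_{x_0}+\delta_{x_0+N},\qquad [h+1]=[h]-\delta_y+\delta_{y-N}.
\end{equation}
Every nonzero $Y\ge0$ supported in a window $[x_0,x_0+N]$ is a block for a unique profile. It is given by $h(x)=\sum_{z\le x}Y_z$ for $x_0\le x<x_0+N$.

A profile, or its block, is \emph{stable} if $\min[b_x(h),A_x]=a$ for all $x$. We will see that then $\Phi[h]=[h-a]$, so the block is a soliton of velocity $a/\ell$ states per step. For the standard pair, stability means that $b_\kappa=1$ and all $b_j\ge1$. The stable blocks are then the solitons of \cite[Theorem 2.7]{GIP}, with \emph{minimal form} $(b_1,\dots,b_N)$, at the various stages of their motion.

A \emph{train} is a list $(h_1,\dots,h_r)$ of profiles of equal mass such that $h_{p+1}(x+n)\le h_p(x)$ for all $p$ and $x$. We use the same word for $\sum_p[h_p]$. If $h_{p+1}(x)>0$ then $h_p(x-1)>\ell$, so $[h_p]$ lies strictly to the left of $[h_{p+1}]$.

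A configuration $B$ is \emph{rigid} if $V_x(B)\le a$ for all $x$. We will see that then $\Phi B=SB$.

\begin{thm}\label{thm:res}
Let $Y$ be any configuration. The partition $\lambda=\lambda(Y)$ is conserved by $\Phi$. Let $\lambda_1,\dots,\lambda_r$ be its parts exceeding $Na$. Then there are stable profiles $h_p$ of masses $\lambda_p$ and a rigid configuration $B$ such that, for all large $t$,
\begin{equation}\label{eq:res}
\Phi^tY=[h_1-at]+\dots+[h_r-at]+S^tB .
\end{equation}
For large $t$ the summands lie from left to right in this order. Profiles of equal mass form a train, and $\lambda(B)=(\lambda_{r+1},\lambda_{r+2},\dots)$. If $Y\ge0$ then $B\ge0$.
\end{thm}

For $1\le p\le N$ let $\bm_p\in\{0,1\}^N$ have its only zero in position $p$, and let $\bm_n=(1,\dots,1)$. Subscripts are modulo $n$. The map $\beta_k$ of \cite[\S7.2]{GIP} reads $\bm_{k+1}$ as an empty box, and $\bm_{k+1-j}$ as a ball of color $n+1-j$ for $1\le j\le N$. One step of the $\mathfrak{sl}_n$-BBS treats the colors $n,n-1,\dots,2$ in turn. The balls of the current color are moved once each, leftmost first, to the nearest empty box on their right.

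\begin{thm}\label{thm:dual}
Take the standard pair. Let $Y$ be a sum of stable blocks, in any order, whose supports are at mutual distance at least $n$. (One vacuum state between neighbors is enough.) Then the solution with initial value $Y$ extends to all $t\in\Z$, and the following hold.
\begin{enumerate}
\item[(i)] Every carrier $\mathbf Z_i^t$ belongs to $\{\bm_1,\dots,\bm_n\}$.
\item[(ii)] The word $w_i=(\beta_k(\mathbf Z^t_i))_{t\in\Z}$ has finitely many balls, and $w_i\mapsto w_{i+1}$ is one step of the $\mathfrak{sl}_n$-BBS. An isolated soliton of minimal form $(b_1,\dots,b_N)$ appears as the BBS soliton $n^{b_1}(n-1)^{b_2}\cdots2^{b_N}$, of velocity $\sum_jb_j$.
\item[(iii)] For large $t$, $\Phi^tY$ is a sum of stable blocks with the same multiset of masses, arranged from left to right by weakly increasing velocity.
\end{enumerate}
\end{thm}

Parts (i), (ii) and (iii) are Conjectures 7.3, 7.4 and 2.9 of \cite{GIP}. As in the proofs for $n=3,4$ given there, ``positive soliton'' means a soliton of \cite[Theorem 2.7]{GIP}. Remark \ref{rem:reading} shows that this reading is necessary.

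\section{The formula for $\Phi(n,k)$}

\subsection{Elementary moves}

A \emph{move at} $x$ replaces $Y$ by $Y+\delta_{x-1}-\delta_x$. Let $\chi_u$ be the indicator function of $\{u,u+N,u+2N,\dots\}$. The move changes $U$ and $V$ by
\begin{equation}\label{eq:move}
\Delta U=\delta_{x-1}-\delta_{x+N},\qquad \Delta V=\chi_{x-1}-\chi_x-\chi_{x+N}+\chi_{x+n}.
\end{equation}

For a class $j$ put $\ve_j=\max_{x\equiv j}V_x\ge0$. If $\ve_j>0$, let $E_j$ be the move at the smallest $x\equiv j$ with $V_x=\ve_j$. This is an analogue of a Kashiwara operator. By \eqref{eq:UV}, at this site we have
\begin{equation}\label{eq:site}
U_x>U_{x-1},\qquad U_{x+N-1}\ge U_{x+N},\qquad Y_x>Y_{x-n}.
\end{equation}
In particular $E_j$ preserves nonnegativity. By \eqref{eq:move} it lowers $\ve_j$ by exactly one. For $c\ge0$, let $P_j^c$ be the operator that applies $E_j$ until $\ve_j\le c$.

\begin{prop}\label{prop:factor}
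For any capacities $A$ we have
$$\Phi_A=S\,P_{\kappa+N-1}^{A_{\kappa+N-1}}\cdots P_{\kappa+2}^{A_{\kappa+2}}P_{\kappa+1}^{A_{\kappa+1}}.$$
In particular $\Phi_A$ preserves finite support and nonnegativity, and $\Phi B=SB$ for rigid $B$.
\end{prop}

\begin{proof}
Put $q_x=Y_x-m_x=\max[0,Y_x-W_x]$ and $Q_x=\sum_{i\ge0}q_{x-iN}$. By \eqref{eq:flat}, $S^{-1}\Phi_AY$ is obtained from $Y$ by making $q_x$ moves at each $x$. On the class $\kappa$ we have $Q=0$. On the other classes \eqref{eq:W} gives $Y_x-W_x=V_x-A_x+Q_{x-n}-Q_{x-N}$. Hence $Q_x=\max[Q_{x-N},V_x+Q_{x-n}-A_x]$, that is,
\begin{equation}\label{eq:Q}
Q_x=\max\Big[0,~\max_{z\le x,\,z\equiv x}(V_z+Q_{z-n})-A_x\Big].
\end{equation}

For $x\equiv j$ let $\rho_x=\max_{z\le x,\,z\equiv j}V_z$. The operator $E_j$ acts at a site $\le x$ exactly when $\rho_x=\ve_j$, and it replaces $\rho_x$ by $\min[\rho_x,\ve_j-1]$. So $P_j^c$ makes $\max[0,\rho_x-c]$ moves at sites $\le x$.

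Suppose that the moves prescribed by $q$ have been made in the classes $\kappa+1,\dots,j-1$. No move has yet been made in the class $j+1$. By \eqref{eq:move}, the current value of $V$ at $z\equiv j$ is $V_z+Q_{z-n}$. By \eqref{eq:Q}, $P_j^{A_j}$ therefore makes exactly $Q_x$ moves at sites $\le x$. Induction on $j$ completes the proof.
\end{proof}

\subsection{Conserved quantities}

For $l\ge0$ define
$$G_l(z)=\max\Big\{\sum_{x\in J}(U_x-l);~J\subset(-\infty,z]\text{ finite and sparse}\Big\}.$$

\begin{lem}\label{lem:cons}
Suppose that $E_j$ acts at $x$. Then it preserves every $F_r$, and it preserves $G_l(z)$ for $z\ne x-1$. Consequently $\lambda(\Phi_AY)=\lambda(Y)$.
\end{lem}

\begin{proof}
By \eqref{eq:move}, a sparse set containing both or neither of $x-1$ and $x+N$ keeps its weight. If it contains only $x-1$, replace this element by $x$. If it contains only $x+N$, replace this element by $x+N-1$. In either case the new set is sparse and contains neither point. By \eqref{eq:site} its weight is at least that of the old set, both before and after the move.

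Thus $F_r$, and $G_l(z)$ for $z\ge x$, are maxima over sets whose weights do not change. For $z<x-1$ the claim is clear.
\end{proof}

\section{Commuting flows}

Fix $l\ge0$, and write $G=G_l$ and $g_x=G(x)-G(x-1)$. The sequence $g$ is finitely supported. Since $G(x)=\max[G(x-1),G(x-n)+U_x-l]$, we have
$$g_x=\max[0,s_x],\qquad s_x:=U_x-l-G(x-1)+G(x-n).$$
Define
\begin{equation}\label{eq:T}
(T_lY)_x=Y_{x-N}+g_x-g_{x-N}.
\end{equation}
In terms of $c_x=Y_x-g_x$ this reads
\begin{equation}\label{eq:Tc}
c_x=\min[Y_x,\,l-c_{x-1}-\dots-c_{x-N}],\qquad (T_lY)_x=Y_x-c_x+c_{x-N}.
\end{equation}
For $Y\ge0$ this is the BBS with boxes of infinite capacity and a carrier of capacity $l$ (cf.\ \cite{TM,HHIKTT}).

\begin{prop}\label{prop:comm}
On all configurations, $T_l$ preserves $\ve_j$ and commutes with $E_j$. Hence $\Phi_AT_l=T_l\Phi_A$ for all capacities $A$ and all $l\ge0$.
\end{prop}

\begin{proof}
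Put $L_x=V_x+\min[0,s_{x-1}]$ and $R_x=V_x-\max[0,s_{x-1}]$, so that $V_x=\max[L_x,R_x]$. By \eqref{eq:UV},
$$s_x-s_{x-1}=V_x-V_{x-N}-g_{x-1}+g_{x-n},$$
which says that $R_{x-N}+s_x=L_x$. Let $\tilde V=V(T_lY)$. From \eqref{eq:T} we get
$$\tilde V_x=V_{x-N}-g_{x-n}+g_x=R_{x-N}+\max[0,s_x]=\max[R_{x-N},L_x].$$
So $V$ and $\tilde V$ have the same maximum on each class.

Suppose that $E_j$ acts on $Y$ at $x$, and put $\mu=\delta_{x-1}-\delta_x$. For $z<x$ in the class $j$ we have $\tilde V_z<\ve_j$. If $s_{x-1}\ge0$, then $\tilde V_x=L_x=\ve_j$. If $s_{x-1}<0$, then $\tilde V_x<\ve_j=R_x=\tilde V_{x+N}$. Let $\theta=1$ in the first case and $\theta=0$ in the second. We have shown that
$$E_jT_lY=T_lY+\theta\mu+(1-\theta)S^N\mu .$$

On the other hand, by Lemma \ref{lem:cons} the move at $x$ changes $G$ only at $x-1$. It raises $s_{x-1}$ by one, so it raises $G(x-1)$ by $\theta$. Thus it adds $\mu$ to $Y$ and $\theta\mu$ to $g$. By \eqref{eq:T}, $T_lE_jY$ is given by the same expression.

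Since $T_l$ commutes with $S$, the last claim follows from Proposition \ref{prop:factor}.
\end{proof}

\section{Trains of solitons}

Given capacities $A$ and a profile $h$, put $\mu_x=\min[b_x(h),A_x]$ and
\begin{equation}\label{eq:red}
h'(x)=h(x)-\mu_x=\max[h(x-1),h(x)-A_x],\qquad A'_x=A_x-\mu_x+\mu_{x-1}.
\end{equation}
Then $h'$ is a profile of the same mass, and $A'$ is again a sequence of capacities. If $h$ is stable, then $h'=h-a$ and $A'=A$.

For a train $(h_1,\dots,h_r)$ put $A^{(1)}=A$, and let \eqref{eq:red} send $(h_p,A^{(p)})$ to $(h_p',A^{(p+1)})$. We call $(h_p')$ the \emph{update} of the train. The update commutes with adding one constant to all the profiles.

\begin{prop}\label{prop:train}
The update of a train is a train. If a configuration $X$ is supported at least two sites to the right of the train, then
$$\Phi_A\Big(\sum_p[h_p]+X\Big)=\sum_p[h'_p]+\Phi_{A^{(r+1)}}X .$$
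\end{prop}

\begin{proof}
We have $A^{(p+1)}_{x+n}\ge h_p(x)-h_p'(x)$. Therefore
$$h'_{p+1}(x+n)\le\max[h_p(x-1),\,h_p(x)-A^{(p+1)}_{x+n}]\le h'_p(x),$$
which is the first claim. Note also that $W_x\ge m_{x-n}\ge0$ as long as the carrier has met only nonnegative entries. So $m$ vanishes at the empty sites of the train.

Consider a single block $Y=[h]$ with first site $x_0$. By \eqref{eq:W}, $W_x=A_x$ for $x<x_0+N$, and $W_{x_0+N}=A_{x_0}-m_{x_0}$. Moreover $Y_x=b_x(h)$ for $x_0<x<x_0+N$, while $Y_{x_0}=h(x_0)$ and $Y_{x_0}+Y_{x_0+N}=b_{x_0}(h)$. Hence
$$m_{x_0}=\min[h(x_0),\mu_{x_0}],\qquad m_x=\mu_x~~(x_0<x<x_0+N),\qquad m_{x_0+N}=\mu_{x_0}-m_{x_0}.$$
These equations say that $m=\bar h-\bar h'$. So $\Phi_A[h]=[h']$, and the total of $m$ on the class of $x$ is $\mu_x$.

For a train, let $m^{(p)}=\bar h_p-\bar h'_p$ and $W^{(p)}$ be the sequences belonging to $[h_p]$ alone, with capacities $A^{(p)}$. Put $m^{(0)}=0$. We show by induction on $x$ that $m_x=\sum_pm^{(p)}_x$ along the train.

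Let $x$ be an occupied site of $[h_p]$. The sum in \eqref{eq:W} runs over all sites $z<x$ in the classes of $x$ and $x-1$, except $z=x-1$. Hence $W_x=W^{(p)}_x-m^{(p-1)}_{x-1}$. If $m_{x-1}^{(p-1)}=0$, then $m_x=m_x^{(p)}$. Otherwise $h'_{p-1}(x-1)<\ell$, so $h'_{p-1}(x-n)<0$. Then
$$W_x^{(p)}\ge W_x\ge m_{x-n}\ge\bar h_{p-1}(x-n)\ge\bar h_p(x)\ge Y_x,$$
and $m_x=Y_x=m_x^{(p)}$ again.

Finally, at sites at least two beyond the train, the terms of \eqref{eq:W} coming from the train add up to $A^{(r+1)}_x-A_x$. So $X$ evolves by $\Phi_{A^{(r+1)}}$.
\end{proof}

We now return to the fixed capacities $A$ of $\Phi$.

\begin{lem}\label{lem:relax}
If a train has mass $\ell\ge Na$, then all its profiles are stable after finitely many updates.
\end{lem}

\begin{proof}
Iterating \eqref{eq:red} for the first profile $h$ gives
$$h^t(x)+at=\max_{0\le d\le t}\Big[h(x-d)+ad-(t-d)\Big(\min_{x-d\le z\le x}A_z-a\Big)\Big],$$
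where $0\cdot\infty=0$. Let $d_0<N$ be the least $d\ge0$ with $A_{x-d}=a$. The terms with $d<d_0$ tend to $-\infty$. The other terms equal $h(x-d)+ad$, which does not increase when $d$ is replaced by $d+N$. Hence, for large $t$,
\begin{equation}\label{eq:limit}
h^t(x)+at=\max_{d_0\le d<d_0+N}[h(x-d)+ad].
\end{equation}
Only $N$ values of $x$ need be considered, so $h^{t+1}=h^t-a$ for large $t$. This means that $h^t$ is stable. From then on $A^{(2)}=A$, and we repeat the argument for the second profile, and so on.
\end{proof}

\section{Soliton resolution}

\subsection{The background}

\begin{prop}\label{prop:bg}
If $\lambda_1(Y)\le Na$, there is a rigid $B$ such that $\Phi^tY=S^tB$ for all large $t$.
\end{prop}

\begin{proof}
We have $S^{-t}P_j^cS^t=P_{j-t}^c$. By Proposition \ref{prop:factor}, $S^{-t}\Phi^t$ is therefore a product of operators $P_j^c$ with $c\ge a$. In any $N$ consecutive time steps, every class $j$ occurs with $c=a$. So it suffices to show that only finitely many moves are made. Suppose that there are infinitely many.

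A move at $x$ is made only when $V_x>a$, and it leaves $V_x\ge a$. By Lemma \ref{lem:cons}, we have $U_x\le Na$ at all times. Each residue class modulo $n$ is sparse, so $\sum_x\max[0,U_x]\le n\sum_r\lambda_r$. Also $\sum_xU_x=n|Y|$. Thus $\sum_x|U_x|\le K$ at all times for a constant $K$, and $|V_x|\le2K$ by \eqref{eq:UV}.

\emph{Step 1: the moves stay bounded on the left.} Suppose that $Y$ initially vanishes on $(-\infty,c)$. Consider the first move at a site $\le c-N+1$, if there is one. Until then $Y$ vanishes on $(-\infty,c-N]$, so $V_z=Y_z$ for $z\le c$. The move is therefore at $c-N+1$, and $Y_{c-N+1}>a$.

A site $z<c$ is initially empty, so a move at $z$ must be preceded by a move at $z+1$. Hence moves have already been made at $c-N+2,\dots,c$. Each of these sites has held at least $a$ units ever since. This gives $U_c>Na$, a contradiction.

\emph{Step 2: each site is used finitely often.} Otherwise, by Step 1, there is a smallest site $x$ used infinitely often. By \eqref{eq:move}, $U_{x-1}$ increases with each move at $x$ and decreases only with moves at $x-n$. So it is unbounded, a contradiction.

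It follows that $U$ and $V$ converge pointwise to limits $U^\infty$ and $V^\infty$. These satisfy \eqref{eq:UV}, and $\sum_x|U^\infty_x|\le K$. The entries are integers, so $U^\infty_x=0$ for $x\gg0$. Hence $V^\infty$ is $N$-periodic for $x\gg0$, with sum zero over a period.

\emph{Step 3: each class is used infinitely often.} Otherwise some class $j$ is used finitely often while $j+1$ is used infinitely often. By \eqref{eq:move}, the value of $V$ at the far right of the class $j$ is then unbounded, contradicting $|V_x|\le2K$.

\emph{Step 4.} Fix a class $j$ and an integer $c'$. After some time all moves are at sites $>c'$. Let $x$ be the leftmost site of the class $j$ used after that time. After a move at $x$ we have $V_x\ge a$. By \eqref{eq:move}, $V_x$ can then decrease only through further moves at $x$, and these again leave $V_x\ge a$. So $V_x^\infty\ge a$.

Since $j$ and $c'$ are arbitrary, all the periodic values of $V^\infty$ are at least $a\ge1$. Their sum is zero, a contradiction.
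\end{proof}

\subsection{Extraction of the heaviest solitons}

Fix $\ell\ge1$, and put $D=S^{-N}T_{\ell-1}$. This map commutes with $\Phi$ by Proposition \ref{prop:comm}.

Let $\lambda_1(Y)=\ell$. Define the \emph{markers} $y_1<\dots<y_r$ of $Y$ greedily: $y_1$ is the least $x$ with $U_x=\ell$, and $y_{p+1}$ is the least $x\ge y_p+n$ with $U_x=\ell$. Now $G_{\ell-1}(x)$ is the largest size of a sparse subset of $\{z\le x;~U_z=\ell\}$, which is the number of markers $\le x$. So \eqref{eq:T} gives
\begin{equation}\label{eq:D}
DY=Y+\sum_p(\delta_{y_p-N}-\delta_{y_p}).
\end{equation}
Thus $D$ raises $U$ by one on each $[y_p-N,y_p-1]$ and lowers it by one on each $[y_p+1,y_p+N]$.

\begin{lem}\label{lem:D}
(i) We have $\lambda_1(DY)=\ell$, and $DY$ has $r$ markers $y'_p\in[y_p-N,y_p]$.

(ii) The map $D$ is injective on configurations with $\lambda_1=\ell$.

(iii) Let $(h_1,\dots,h_r)$ be a train of mass $\ell$. Let $X$ be supported at least $n$ sites to its right, with $\lambda_1(X)<\ell$. Then $Y=\sum_p[h_p]+X$ has $\lambda_1(Y)=\ell$, and $DY=\sum_p[h_p+1]+X$. The train alone has partition $(\ell,\dots,\ell)$ with $r$ parts.
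\end{lem}

\begin{proof}
(i) Every $x$ with $U_x=\ell$ lies in some $[y_p,y_p+N]$. So $U'=U(DY)$ is at most $\ell$, it equals $\ell$ at each $y_p$, and it equals $\ell$ only inside the disjoint intervals $[y_p-N,y_p]$. By induction on $p$, the greedy choice for $DY$ takes one point from each interval.

(ii) By the same description, $y_r$ is the largest $x$ with $U'_x=\ell$, and $y_p$ is the largest such $x\le y_{p+1}-n$. So $DY$ determines the markers of $Y$, and hence $Y$.

(iii) No window meets both the train and $X$. For the train alone,
$$U_x=\sum_q\big(\bar h_q(x)-\bar h_q(x-n)\big),\qquad \bar h_{q+1}(x)\le\bar h_q(x-n).$$
Let $y_p$ be the last site of $[h_p]$. Then $y_{p+1}\ge y_p+n$ and $U_{y_p}\ge\ell$. Telescoping gives $U_x\le\bar h_1(x)$ for all $x$, and $U_x\le\bar h_p(x)$ for $x\ge y_{p-1}+n$. So the $y_p$ are the markers. The claims follow from \eqref{eq:pm} and \eqref{eq:D}.
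\end{proof}

\begin{prop}\label{prop:extract}
Let $\lambda_1(Y)=\ell\ge1$. There are a train $(h_1,\dots,h_r)$ of mass $\ell$ and a configuration $Y^\flat$ with $\lambda_1(Y^\flat)<\ell$ such that
$$D^sY=\sum_p[h_p+s]+Y^\flat\qquad\text{for all large }s.$$
\end{prop}

We call $(h_p)$ the train \emph{extracted} from $Y$.

\begin{proof}
Let $y_p(s)$ be the markers of $D^sY$. They are nonincreasing in $s$, and they tend to $-\infty$. Otherwise let $p$ be the least index for which $y_p(s)$ is eventually constant. Then $U_{y_p-1}$ eventually increases at every step, although it is at most $\ell$.

Choose $c$ such that $Y$ vanishes on $(-\infty,c]$. We claim that $D^sY\ge0$ on this half-line for all $s$. Suppose this holds at some step, and let $y_p\le c$. Writing $Y$ for the current configuration, we have
$$Y_{y_p}-Y_{y_p-n}=U_{y_p}-U_{y_p-1}\ge0.$$
By the greedy choice, the inequality is strict unless $y_p-n=y_{p-1}$. Induction on $p$ gives $Y_{y_p}\ge1$. So \eqref{eq:D} preserves the claim.

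Once all markers are $\le c$, let $H_p(s)\ge0$ be the mass of $D^sY$ on $(-\infty,y_p(s)]$. By \eqref{eq:D}, $D$ moves no unit into or out of this half-line. Hence $H_p(s)-H_p(s+1)$ is the mass of $D^{s+1}Y$ on $(y_p(s+1),y_p(s)]$, which is nonnegative. So all $H_p(s)$ are constant for $s\ge s_0$, say. From then on, every site that a marker leaves behind is empty when it is left.

A site left behind by the $p$-th marker can later be changed only by markers of larger index. These have acted, up to time $s$, only at sites $\ge y_{p+1}(s)-N$. Take $s$ so large that $y_r(s)<y_1(s_0)$. Then $D^sY$ vanishes on $(y_p(s),y_{p+1}(s)-N)$ for $p<r$, and on $(y_r(s),y_r(s_0)]$. It also vanishes on $(-\infty,y_1(s)-N)$, where nothing has been changed. To the right of $y_r(s_0)$ it no longer depends on $s$; call this part $Y^\flat$. Since there is no marker after $y_r(s)$, we have $\lambda_1(Y^\flat)<\ell$.

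The restriction of $D^sY$ to $[y_p(s)-N,y_p(s)]$ is nonnegative of mass $\ell$, with last occupied site $y_p(s)$. So it is a block. Comparing \eqref{eq:D} with \eqref{eq:pm}, we see that it equals $[h_p+s]$ for a fixed profile $h_p$.

Thus $y_p(s)=\min\{x;~h_p(x)+s\ge\ell\}$ for large $s$. Take $x\ll0$ and $s=\ell-h_{p+1}(x+n)$. Then $y_p(s)\le y_{p+1}(s)-n\le x$, so $h_p(x)\ge h_{p+1}(x+n)$. This extends to all $x$ by quasi-periodicity. Hence $(h_p)$ is a train.
\end{proof}

\subsection{Proof of Theorem \ref{thm:res}}

The conservation of $\lambda$ is Lemma \ref{lem:cons}. We argue by induction on $\ell=\lambda_1(Y)$. If $\ell\le Na$, Proposition \ref{prop:bg} applies.

Let $\ell>Na$, and take $(h_p)$ and $Y^\flat$ from Proposition \ref{prop:extract}. By Lemma \ref{lem:relax}, after $t_1$ updates the train consists of stable profiles, which we write as $\hat h_p-at_1$. Let $X$ be the result of applying to $Y^\flat$ the $t_1$ maps $\Phi_{A'}$, where $A'$ runs through the capacities that leave the train during these updates. By Proposition \ref{prop:train}, for all large $s$,
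$$\Phi^{t_1}D^sY=\sum_p[\hat h_p-at_1+s]+X .$$
By Lemma \ref{lem:cons}, $\lambda_1(X)=\lambda_1(Y^\flat)<\ell$. So the theorem holds for $X$.

The left end of $\Phi^tX$ therefore advances at an asymptotic rate strictly greater than $Na/\ell$ sites per step. The train $\sum_p[\hat h_p-at+s]$ advances at the rate $Na/\ell$. Hence we can fix $s$ so large that this train stays at least $2n$ sites to the left of $\Phi^{t-t_1}X$ for all $t\ge t_1$. Stable profiles leave the capacities unchanged, so Propositions \ref{prop:comm} and \ref{prop:train} give
$$D^s\Phi^tY=\Phi^tD^sY=\sum_p[\hat h_p-at+s]+\Phi^{t-t_1}X\qquad(t\ge t_1).$$

For large $t$, the train $\sum_p[\hat h_p-at]$ is also at least $2n$ sites to the left of $\Phi^{t-t_1}X$. By Lemma \ref{lem:D}(iii), $D^s$ sends their sum to the right-hand side above. By Lemma \ref{lem:D}(i) and (ii),
$$\Phi^tY=\sum_p[\hat h_p-at]+\Phi^{t-t_1}X .$$
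The partition of the right-hand side consists of one part $\ell$ for each $\hat h_p$, followed by $\lambda(X)$. Together with the theorem for $X$, this gives \eqref{eq:res} and the claims about order and masses. The last claim holds because $\Phi$ preserves nonnegativity. \qed

\begin{remark}\label{rem:extract}
If the train extracted from $Y$ is already stable, then we may take $t_1=0$. Its profiles are then exactly the profiles of mass $\lambda_1$ in \eqref{eq:res}.
\end{remark}

\section{Duality with box-ball system}

\subsection{Proof of Theorem \ref{thm:dual}}

On a nonnegative configuration, \eqref{eq:Tc} describes $T_1$ as follows. Choose the leftmost occupied site $x_1$, then the leftmost occupied site $x_2\ge x_1+n$, and so on. Move one unit from each $x_p$ to $x_p+N$. The sequence $c$ is the indicator function of the sparse set $\{x_p\}$.

The support of $T_1Y$ lies in $\bigcup_p[x_p,x_p+N]$ and contains every $x_p+N$. So the mirror image of this procedure undoes it. By symmetry, $T_1$ is a bijection of the nonnegative configurations.

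Let $Y=\sum_p[h_p]$ be as in the theorem. Proposition \ref{prop:train}, applied to one block at a time, gives $\Phi Y=\sum_p[h_p-1]$. The procedure above chooses the first site of each block, so $T_1Y$ is the same sum by \eqref{eq:pm}. Put $Y^t=T_1^tY$ for $t\in\Z$. By Proposition \ref{prop:comm},
\begin{equation}\label{eq:PhiT}
\Phi Y^t=T_1^t\Phi Y=T_1Y^t=Y^{t+1}\qquad(t\in\Z).
\end{equation}
So $(Y^t)$ is the required solution. Since $T_1$ always advances a leftmost unit, and $T_1^{-1}$ always moves back a rightmost one, $Y_x^t=0$ for fixed $x$ and large $|t|$.

\emph{(i)} Comparing \eqref{eq:flat} with \eqref{eq:Tc} gives $m_x-m_{x-1}=c_x-c_{x-N}$ at every time. Hence
\begin{equation}\label{eq:mc}
m_x=c_x+\dots+c_{x-N+1},\qquad W_x=1-c_{x-N}\quad(x\not\equiv\kappa).
\end{equation}
At most one of $c_{N(i-1)+1},\dots,c_{Ni}$ is nonzero. Recall that $Z_{i,k+1}=m_{Ni}$ and $Z_{i,k+1-j}=W_{Ni+j}$. So $\mathbf Z_i=\bm_{k+1-j}$ if $c_{N(i-1)+j}=1$, and $\mathbf Z_i=\bm_{k+1}$ if all these entries vanish.

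\emph{(ii)} By (i), box $t$ of $w_i$ holds a ball of color $n+1-j$ exactly when $c^t_{N(i-1)+j}=1$. There are finitely many such $t$.

For $0\le j\le N$, let $w^{(j)}$ be the word that records in the same way the $N$ consecutive entries $c^t_{N(i-1)+j+1},\dots,c^t_{Ni+j}$. Then $w^{(0)}=w_i$ and $w^{(N)}=w_{i+1}$. The words $w^{(j-1)}$ and $w^{(j)}$ differ only in the color $n+1-j$.

Put $x=Ni+j$. By \eqref{eq:Tc}, $Y_x^{t+1}=Y_x^t+c^t_{x-N}-c^t_x$. Moreover $c_x^t=1$ exactly when $Y_x^t>0$ and box $t$ of $w^{(j-1)}$ is empty. So $w^{(j)}$ arises by scanning $w^{(j-1)}$ from left to right, picking up each ball of color $n+1-j$, and dropping one into each empty box whenever any is held. The number held is $Y_x^t$, which starts at zero. This scan fills the same boxes as moving these balls, leftmost first, to the nearest empty boxes on their right. Taking $j=1,\dots,N$ gives one step of the BBS.

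If an isolated soliton has minimal form $(b_1,\dots,b_N)$ in the state $i-1$, then $T_1$ transfers its units to the state $i$ in $\sum_jb_j$ consecutive steps, leftmost first. This writes $n^{b_1}\cdots2^{b_N}$ in $w_i$. The next $\sum_jb_j$ steps write the same word in $w_{i+1}$.

\emph{(iii)} No window meets two of the initial blocks, and the windows starting at their first sites are disjoint. So $\lambda(Y)$ is the sorted list of their masses, all of which are at least $N$. Theorem \ref{thm:res} produces stable blocks for the masses $>N$, in the right order, followed by $S^tB$ with $B\ge0$.

For large $t$, $S^tB$ is far from the other summands. So \eqref{eq:PhiT} gives $T_1B=SB$. By \eqref{eq:Tc} this means $B_x=c_x+\dots+c_{x-N+1}$, where $c$ is the indicator function of a sparse set. Hence $B$ is a sum of disjoint strings of $N$ ones. Each is a stable block of mass $N$, and their number is fixed by the conservation of $|Y|$. \qed

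\subsection{Scattering}

Consider walks $\gamma$ on $\Z$, running from $-\infty$ to $+\infty$, with steps $+N$ and a finite number $d(\gamma)$ of steps $-1$. Let $\Gamma_x$ be the set of those that start in the class of $x$. Let $X(\gamma)$ be the sum of a configuration $X$ over the sites visited by $\gamma$, counted with multiplicity.

\begin{thm}\label{thm:scat}
Let $f$ be a profile of mass $\ell$. Let $X$ be any configuration with $\lambda_1(X)<\ell$, supported at least $n$ sites to the left of $[f]$. Then the train extracted from $X+[f]$ is the single profile
\begin{equation}\label{eq:scat}
f^*(x)=|X|+\max_{\gamma\in\Gamma_x}\big[f(x-d(\gamma))+X(\gamma)\big].
\end{equation}
In particular, if $\ell>Na$ and $f^*$ is stable, the leftmost summand of $\Phi^t(X+[f])$ in \eqref{eq:res} is $[f^*-at]$.
\end{thm}

\begin{proof}
There is a single marker $y(s)$. Let $f^*$ be the extracted profile, and put
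$$u(z)=-\#\{s\ge0;~y(s)>z+N\}.$$
Let $c$ be the right end of the support of $X$. For large $s$ the marker is the last site of $[f^*+s]$, so $u(z)=f^*(z)$ for $z\ll0$. Until it comes near $X$ the marker is the last site of $[f+s]$, so $u(z)=f(z)$ whenever $z>c+N$ and $f(z)\le0$.

Let $x<y(0)$. Up to the first time that the marker is $\le x$, the window sum of $D^s(X+[f])$ at $z\le x$ is $U_z+\max[0,s+u(z)]$, by \eqref{eq:D}. That time is $-u(x-N)$, and it is the first time at which one of these sums reaches $\ell$. Hence
\begin{equation}\label{eq:u}
u(x-N)=\max_{z\le x}\,[u(z)+U_z-\ell].
\end{equation}

Replacing $f$ by $f-1$ is undone by one application of $D$, so it lowers both sides of \eqref{eq:scat} by one. We may therefore put $[f]$ as far to the right as we wish. By quasi-periodicity we may also take $x\ll0$.

Take a sequence $z_0=x,z_1,\dots,z_q$ with $z_i\le z_{i-1}+N$ and $z_q>c+N$, lying far to the left of $[f]$. It encodes the walk $\gamma\in\Gamma_x$ that descends by unit steps from $z_{i-1}$ to $z_i-N$ and then jumps to $z_i$. Every walk arises in this way for suitable $x\ll0$ in its class. We have $z_q=x+qN-d(\gamma)$. With $H(z)=\sum_{v\le z}X_v$,
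$$\sum_{i=1}^qU_{z_i}=H(z_q)-H(z_0)+\sum_{i=1}^q\big(H(z_{i-1})-H(z_i-n)\big)=|X|+X(\gamma).$$
So \eqref{eq:u} gives
$$u(x)\ge f(z_q)-q\ell+\sum_{i=1}^qU_{z_i}=f(x-d(\gamma))+|X|+X(\gamma).$$

Equality is attained by choosing each $z_i$ to be a maximizer in \eqref{eq:u} and stopping at the first $z_q>c+N$. This process stops, because $u(z_i)>u(z_{i-1})$ and $u\le0$. This proves \eqref{eq:scat}. The last claim follows from Remark \ref{rem:extract}.
\end{proof}

\begin{cor}\label{cor:two}
Take the standard pair. Let $h$ and $f$ be stable profiles of masses $\ell'<\ell$, with $[h]$ at least $n$ sites to the left of $[f]$. Put $K(x)=\max_{z\le x}[f(z)-h(z-1)]$. Then, for large $t$,
$$\Phi^t([h]+[f])=[f^*-t]+[h^*-t],\qquad f^*=h+\ell'+K,\qquad h^*=f-\ell'-K .$$
\end{cor}

\begin{proof}
A walk in $\Gamma_x$ with $d$ unit steps consists of $d+1$ runs, in the classes $x,x-1,\dots,x-d$. A run in the class $z$ collects at most $b_z(h)$ from $[h]$. All these bounds are attained if every run but the last ends in $(x_0,x_0+N]$, where $x_0$ is the first site of $[h]$. So the best such walk collects $h(x)-h(x-d-1)$, and \eqref{eq:scat} gives the stated $f^*$.

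Since $K$ is nondecreasing, $b_x(f^*)\ge b_x(h)\ge1$. For $x\equiv\kappa$ we have $b_x(f)=1\le b_{x-1}(h)$, so $K(x)=K(x-1)$ and $b_x(f^*)=1$. Thus $f^*$ is stable. By Theorems \ref{thm:dual} and \ref{thm:scat}, $\Phi^t([h]+[f])=[f^*-t]+[h^*-t]$ for some stable $h^*$.

To find $h^*$, consider $\Theta(x)=\sum_{i\ge0}\sum_{z\le x-iN}Y_z$ for $x\gg0$. For a sum of blocks it equals the sum of their profiles. Each unit moved by $T_1$ lowers it by one. The number of units moved is $\sum_xc_x=|Y|-\max_r(F_r-r)$, which is conserved and is initially $2$. By \eqref{eq:PhiT} we get $f^*+h^*=f+h$.
\end{proof}

For $\Phi(4,1)$ this gives $(2,1,1)\times(3,1,2)\mapsto(4,1,1)\times(1,1,2)$ on minimal forms, as in \cite[Example 2.8]{GIP}. Through the duality, Corollary \ref{cor:two} corresponds to the known two-body rule of the BBS \cite{FOY,HHIKTT}. Theorem \ref{thm:scat} also covers configurations $X$ to which the duality does not apply.

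\section{Negative solitons, relaxation solitons, and pulsars}

\subsection{Travelling waves}

A \emph{travelling wave} is a configuration $Y\neq0$ with $\Phi^pY=S^{Nq}Y$ for some $p\ge1$ and $q\in\Z$. Following \cite{GIP}, it is a \emph{one-soliton} if the final carrier always equals the initial one. Otherwise the final carrier is periodic in time and we call it a \emph{pulsar}.

\begin{cor}\label{cor:waves}
The travelling waves are exactly the following.
\begin{enumerate}
\item[(i)] Trains of stable blocks of a common mass $\ell>Na$. They are one-solitons of velocity $a/\ell$.
\item[(ii)] Nonzero rigid configurations. They have velocity $1/N$. They are one-solitons if their totals on the $N$ classes are all equal, and pulsars otherwise.
\end{enumerate}
\end{cor}

\begin{proof}
A travelling wave has bounded width, so all summands of \eqref{eq:res} have the same velocity. It is also a translate of $\Phi^tY$ by a multiple of $N$ for arbitrarily large $t$. So it is of type (i) or (ii). The converse follows from Propositions \ref{prop:factor} and \ref{prop:train}.

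A stable train leaves the capacities unchanged. For rigid $Y$ we have $m=Y$, so \eqref{eq:W} gives
$$W_x=A_x-\sum_{z\equiv x}Y_z+\sum_{z\equiv x-1}Y_z\qquad(x\gg0).$$
The class totals rotate at each step. Hence the carrier returns at every step exactly when they are all equal.
\end{proof}

\begin{remark}\label{rem:reading}
Take $\Phi(3,1)$ with the standard pair. The configuration $(1,0)(0,1)$ is rigid and has equal class totals. So it is a positive one-soliton according to the definition in \cite[\S2.4]{GIP}, but it is not built from the solitons of \cite[Theorem 2.7]{GIP}. The carrier between its two states is $(0,0)$. Conjecture 7.3 of \cite{GIP} would therefore fail if it were read as covering all such waves.
\end{remark}

\subsection{Negative solitons}

Take the standard pair, and let $X$ equal $-p<0$ on $N$ consecutive sites and $0$ elsewhere. Then $V=-p$ on $n$ consecutive sites and $V=0$ elsewhere. By Corollary \ref{cor:waves}, $X$ is a one-soliton of velocity $1/N$, as observed in \cite[\S8.1]{GIP}.

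Every walk meets the support of $X$, and a walk without unit steps meets it exactly once. So \eqref{eq:scat} gives
$$f^*=f-Np-p=f-np .$$
Thus a positive soliton of mass greater than $N$ that is overtaken by $X$ keeps its form and is advanced by exactly $np$ time steps. The advances in \cite[Example 8.1]{GIP}, where $n=3$ and $p=1,2$, are indeed $3$ and $6$.

\subsection{Relaxation and the phase diagram}

A single nonnegative state of mass $\ell\ge1$ is a block, and it remains one by Proposition \ref{prop:train}. If $\ell\ge Na$, it relaxes in finite time to the soliton given by \eqref{eq:limit}. If $\ell<Na$, it becomes rigid by Proposition \ref{prop:bg}. For the standard pair it is then a pulsar, because $N$ equal class totals cannot sum to $\ell$ when $0<\ell<N$.

For $\Phi(3,1)$ with the standard pair, the stable minimal forms are $(x,1)$ with $x\ge1$. So $(1,0)$ and $(0,1)$ are pulsars, and every state $(x,y)\in\Z_{\ge0}^2$ with $x+y\ge2$ is, or relaxes to, the soliton $(x+y-1,1)$. This proves the integer phase diagram found numerically in \cite[\S8.3]{GIP}.

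\end{document}
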